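# Global weak solutions of the planar full non-resistive MHD system in a single limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Sun proved that the two-dimensional compressible, viscous, heat-conducting, non-resistive MHD system with vertical magnetic field has global weak solutions for large data. We give a short, complete proof of their theorem. The approximate solutions come from a one-parameter time-stepping scheme, each step of which consists of two convex minimizations and one ODE flow. No artificial diffusion, artificial pressure, Galerkin approximation or fixed-point argument is used. One estimate with a truncated Newtonian kernel gives both the interior equi-integrability of the pressure and the effective viscous flux identity.

## 1. Introduction

### 1.1. The theorem

Fix $\gamma>1$ and positive constants $a,c_V,\mu_0,\mu_1,\kappa_0,\kappa_2,\kappa_3$. The unknowns are the density $\rho$, the vertical magnetic field $b$, the temperature $\theta$ and the planar velocity $u$. The total pressure, the internal plus magnetic energy, and the entropy per unit volume are

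$$P(\rho,b,\theta)=\rho^\gamma+\tfrac12b^2+\rho\theta+\tfrac a3\theta^4,\qquad E(\rho,b,\theta)=\tfrac{\rho^\gamma}{\gamma-1}+\tfrac12b^2+c_V\rho\theta+a\theta^4,$$

$$\Sigma(\rho,\theta)=c_V\rho\log\theta-\rho\log\rho+\tfrac{4a}3\theta^3 .$$

The viscous stress and the transport coefficients are

$$\mathbb S=\mu(\theta)\mathbb Du,\qquad \mathbb Du=\nabla u+\nabla u^{T}-(\operatorname{div}u)\mathbb I,$$

$$\mu(\theta)=\mu_0+\mu_1\theta,\qquad \kappa(\theta)=\kappa_0+\kappa_2\theta^2+\kappa_3\theta^3 .$$

We write $Q=(0,T)\times\Omega$, $\int=\int_\Omega dx$, $\iint=\int_Q dx\,dt$ and $L^pX=L^p(0,T;X(\Omega))$. The subscript "in" denotes initial values.

**Theorem** (Li–Sun [16, Theorem 2.1]). *Let $\Omega\subset\mathbb R^2$ be a bounded $C^2$ domain. Let $\rho_{\rm in},b_{\rm in},\theta_{\rm in}$ be measurable and bounded above and below by positive constants, and let $u_{\rm in}\in L^2(\Omega;\mathbb R^2)$. Then there are functions $\rho\ge0$, $b$, $\theta>0$, $u$ on $(0,\infty)\times\Omega$ such that, for every $T>0$,*

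$$\rho\in L^\infty L^\gamma,\qquad b\in L^\infty L^2,\qquad u\in L^2H^1_0,\qquad \theta\in L^\infty L^4\cap L^2H^1,$$

*and the following hold for all $\varphi\in C_c^\infty([0,T)\times\overline\Omega)$ and $\phi\in C_c^\infty([0,T)\times\Omega;\mathbb R^2)$, with $\varphi\ge0$ in (3):*

$$\iint f\,(\partial_t\varphi+u\cdot\nabla\varphi)+\int f_{\rm in}\varphi(0)=0\qquad\text{for }f=\rho\text{ and }f=b,\tag{1}$$

$$\iint\big(\rho u\cdot\partial_t\phi+\rho u\otimes u:\nabla\phi+P\operatorname{div}\phi-\mathbb S:\nabla\phi\big)+\int\rho_{\rm in}u_{\rm in}\cdot\phi(0)=0,\tag{2}$$

$$\iint\Big(\Sigma(\partial_t\varphi+u\cdot\nabla\varphi)-\frac{\kappa\nabla\theta}{\theta}\cdot\nabla\varphi+\Big[\frac{\mathbb S:\nabla u}{\theta}+\frac{\kappa|\nabla\theta|^2}{\theta^2}\Big]\varphi\Big)+\int\Sigma_{\rm in}\varphi(0)\le0,\tag{3}$$

$$\int\big(\tfrac12\rho|u|^2+E\big)(t)=\mathcal E_{\rm in}:=\int\big(\tfrac12\rho_{\rm in}|u_{\rm in}|^2+E_{\rm in}\big)\qquad\text{for a.e. }t.\tag{4}$$

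In [16] the boundary is assumed to be $C^{2,\alpha}$. Definition 2.1 of its arXiv version has a sign misprint in the initial terms. The signs above are those of the identities derived in its proof.

### 1.2. Previous work

The proof in [16] combines three ingredients:

- the compactness theory of Lions [17] and Feireisl–Novotný–Petzeltová [11];
- its extension to heat-conducting fluids [7, 10];
- the variable reduction of Vasseur–Wen–Yu [20] and Novotný–Pokorný [19].

It solves a regularized parabolic system and then takes three successive limits, in the Galerkin dimension, the artificial diffusion and the artificial pressure. Several substantial steps are referred to [10, 11, 19]. I know of no simpler proof of the theorem. Kalousek and Nečasová [13] treat a related heat-conducting two-fluid system, also by adapting the Feireisl–Lions approach.

Other constructions exist for neighbouring problems. Chaudhuri–Mucha–Zatorska [3] and Chaudhuri–Mucha–Pokorný [2] avoid density diffusion for barotropic models on the torus, but use several limits. Karper [14] obtains isentropic weak solutions as the single limit of a numerical method when $\gamma>3$. Feireisl, Lukáčová-Medvid'ová, She and Yuan [9] prove convergence of a finite volume method for the Navier–Stokes–Fourier system, assuming that the numerical solutions stay uniformly bounded. These constructions do not cover the theorem above.

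### 1.3. What is new

The contribution is the proof, and chiefly the scheme of Section 2. In each time step the fluid is moved by a diffeomorphism whose Jacobian is *exactly* $1+h\operatorname{div}u$. The density of a particle therefore changes by an algebraic rule, involving $\operatorname{div}u$ at the same point where the pressure was evaluated. As a result, truncations of the density can be used in test functions from the start, and one compactness argument suffices.

| | Proof in [16] | This proof |
|---|---|---|
| Levels of approximation | three | one |
| Approximate solutions | Leray–Schauder theorem, parabolic maximal regularity, smoothed data | convex minimization and an ODE, original data |
| Convergence of $\theta$ | three times; div–curl lemma, Young measures | once; monotonicity of $e^{3z}$ |
| Effective viscous flux | twice; div–curl lemma, Riesz commutator estimates | once; a pointwise kernel bound |
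| Integrability of the pressure | twice; Bogovskii operator | the same bound and one explicit test function |

The following ideas are borrowed.

- The diffeomorphism is Moser's [18]; see also [4].
- Bounding $\operatorname{div}u$ to control the density appears in Feireisl–Liao–Málek [8].
- The effective viscous flux argument with $\rho\log\rho$ is due to Lions [17], and we truncate the density as in [11]. Lemma 3 is a variant of [17, Lemma 5.1].
- The use of the radiation entropy for compactness of $\theta$ comes from [7, 10], and the use of $b^2/\rho$ from [20].
- The two-point kernel estimate is in the spirit of Bresch–Jabin [1].
- Testing with the distance to the boundary follows Kukučka [15].

### 1.4. Tools

Besides basic functional analysis and measure theory, we use only the following four facts.

**(T1)** The planar Sobolev, Poincaré and Morrey inequalities, and Ladyzhenskaya's inequality $\|z\|_4^2\le C\|z\|_2\|\nabla z\|_2$ on $\mathbb R^2$. Applied to a difference of translates, the last one gives

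$$\|z-z(\cdot-\xi)\|_4\le C|\xi|^{1/2}\|\nabla z\|_2,\qquad z\in H^1(\mathbb R^2).\tag{5}$$

**(T2)** The Calderón–Zygmund inequality [12, Theorem 9.9]: if $V$ has compact support in $\mathbb R^2$ and $\Delta V\in L^4$, then $\|\nabla^2V\|_4\le C\|\Delta V\|_4$.

**(T3)** Friedrichs' lemma [6, Lemma II.1]. Let $\omega_\delta=\delta^{-2}\omega(\cdot/\delta)$ be a standard radial mollifier in $x$, supported in $B_\delta$. If $f\in L^2((0,T)\times\mathbb R^2)$ and $u\in L^2(0,T;H^1(\mathbb R^2))$, then $\operatorname{div}\big((\omega_\delta*f)u-\omega_\delta*(fu)\big)\to0$ in $L^1$ as $\delta\to0$.

**(T4)** If $f_n\rightharpoonup f$ in $L^1(Q)$, $a_n\to a$ in measure, and $(a_nf_n)$ is equi-integrable, then $a_nf_n\rightharpoonup af$ in $L^1(Q)$. This follows at once from the Dunford–Pettis and Egorov theorems [5].

We also record two identities. The second follows by integration by parts.

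$$\mathbb Du:\nabla v=\tfrac12\mathbb Du:\mathbb Dv,\qquad \tfrac12\int|\mathbb Du|^2=\int|\nabla u|^2\quad(u\in H_0^1).\tag{6}$$

In convolutions, functions on $\Omega$ are extended by zero. Constants $C$ may depend on the data, on $T$ and on fixed cut-off functions. They never depend on $h$ or $k$, nor on the parameters $\delta,M,\varepsilon$ that appear later in test functions.

## 2. The scheme

Let the time step $h>0$ be small, and put

$$\Lambda=\log(1/h),\qquad \ell=h^{5/4},\qquad \|v\|_*=\|\nabla v\|_4+\|\operatorname{div}v\|_\infty,$$

$$\mathcal C=\{v\in C_c^\infty(\Omega;\mathbb R^2):\|v\|_*\le\Lambda\}.$$

By Morrey's inequality, every $v\in\mathcal C$ satisfies $|v|\le C\Lambda$ and $|v(x)-v(x')|\le C\Lambda|x-x'|^{1/2}$. Call a function *pinched* if it lies between two positive constants, which may depend on $h$ and $k$.

The state at the start of step $k$ consists of pinched functions $\rho_k,b_k,\tau_k$, a velocity $w_k\in L^2$, and a heat source $0\le H_k\in L^\infty$. Here $\tau_k$ is the temperature before conduction. We start from

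$$(\rho_0,b_0,\tau_0,w_0,H_0)=(\rho_{\rm in},b_{\rm in},\theta_{\rm in},u_{\rm in},0).$$

### Step A: conduct heat

*Choose a pinched $\theta_k\in H^1(\Omega)$ such that, for all $\varphi\in H^1(\Omega)$,*

$$\int\big(E(\rho_k,b_k,\theta_k)-E(\rho_k,b_k,\tau_k)\big)\varphi+h\int\kappa(\theta_k)\nabla\theta_k\cdot\nabla\varphi=h\int H_k\varphi.\tag{7}$$

*Existence.* Let $e(x,s)=c_V\rho_k(x)s+as^4$ and $f=e(\cdot,\tau_k)+hH_k$. Pick constants $0<\theta_-<\theta_+$ with $e(\cdot,\theta_-)\le f\le e(\cdot,\theta_+)$. Put $G(s)=\int_0^s\kappa$ and $Z_\pm=G(\theta_\pm)$. Define $\beta(x,Z)=e(x,G^{-1}(Z))$ on $[Z_-,Z_+]$, and extend it continuously in $Z$ with slope $1$. The functional

$$Z\mapsto\int\Big(\frac h2|\nabla Z|^2+\int_0^Z\beta(x,s)\,ds-fZ\Big)$$

is convex, differentiable and coercive on $H^1(\Omega)$. Its minimizer satisfies $h\int\nabla Z\cdot\nabla\varphi+\int(\beta(\cdot,Z)-f)\varphi=0$. Testing with $(Z-Z_+)^+$ and $(Z_--Z)^+$ gives $Z_-\le Z\le Z_+$. Take $\theta_k=G^{-1}(Z)$. ∎

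From now on, $P_k,E_k,\Sigma_k$ denote $P,E,\Sigma$ evaluated at $(\rho_k,b_k,\theta_k)$.

### Step B: choose the velocity

For $u,v\in H_0^1$ define the momentum residual

$$\langle R(u),v\rangle=\int\Big(\rho_k\frac{u-w_k}h\cdot v+\mu(\theta_k)\mathbb Du:\nabla v-P_k\operatorname{div}v\Big).$$

*Choose $u_k\in\mathcal C$ such that $\langle R(u_k),v-u_k\rangle\ge-h$ for all $v\in\mathcal C$.*

*Existence.* By (6), $R$ is the derivative of a continuous convex quadratic functional on $H^1_0$. The closure of $\mathcal C$ in $H_0^1$ is convex and bounded, so the functional has a minimizer $\bar u$ there. It satisfies $\langle R(\bar u),v-\bar u\rangle\ge0$ for $v\in\mathcal C$. Since $R$ is continuous and $\mathcal C$ is bounded, any $u_k\in\mathcal C$ close enough to $\bar u$ will do. ∎

Put $R_k=R(u_k)$, $\mathbb S_k=\mu(\theta_k)\mathbb Du_k$, and

$$q_k=h-\langle R_k,u_k\rangle+\frac1{2h}\int\rho_k|u_k-w_k|^2.\tag{8}$$

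Then $\langle R_k,v\rangle\ge-q_k$ on $\mathcal C$. Since $0\in\mathcal C=-\mathcal C$, we get

$$q_k\ge0,\qquad|\langle R_k,v\rangle|\le\frac{q_k}\Lambda\|v\|_*\qquad\text{for all }v\in C_c^\infty(\Omega;\mathbb R^2).\tag{9}$$

### Step C: construct the motion

*Put $J_k=1+h\operatorname{div}u_k\in[\frac12,\frac32]$. Choose a smooth diffeomorphism $y_k$ of $\Omega$ with*

$$\det\nabla y_k=J_k,\qquad|y_k(x)-x-hu_k(x)|\le\ell/8.\tag{10}$$

*Existence.* For $0\le s\le h$ let $m_s=1+(h-s)\operatorname{div}u_k$. Let $Y_s$ be the flow of the smooth field $v_s=u_k/m_s$, which has compact support in $\Omega$. Since $\partial_sm_s+\operatorname{div}(m_sv_s)=0$, Liouville's formula gives $m_s(Y_s)\det\nabla Y_s=m_0=J_k$. As $m_h=1$, the map $y_k=Y_h$ has Jacobian $J_k$.

Moreover $|Y_s(x)-x|\le Ch\Lambda$, so

$$|v_s(Y_s(x))-u_k(x)|\le Ch\Lambda^2+C\Lambda(h\Lambda)^{1/2}.$$

Integrating in $s$ gives $|y_k-x-hu_k|\le C(h\Lambda)^{3/2}$, which is at most $\ell/8$ for small $h$. ∎

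### Step D: move the fluid

The push-forward $y_{k\#}f=(f/J_k)\circ y_k^{-1}$ satisfies $\int(y_{k\#}f)\varphi=\int f\,(\varphi\circ y_k)$. *Define the next state by*

$$\rho_{k+1}=y_{k\#}\rho_k,\qquad b_{k+1}=y_{k\#}b_k,\qquad\rho_{k+1}w_{k+1}=y_{k\#}(\rho_ku_k),$$

$$\Sigma(\rho_{k+1},\tau_{k+1})=y_{k\#}\Sigma_k,\qquad H_{k+1}=y_{k\#}(\mathbb S_k:\nabla u_k)+\frac{q_k}{|\Omega|}.$$

This determines $\tau_{k+1}$, because $\Sigma(\rho,\cdot)$ is an increasing bijection from $(0,\infty)$ to $\mathbb R$ when $\rho>0$. The term $q_k/|\Omega|$ returns, as heat, the energy lost through the time discretization and the constraint.

**Lemma 1.** *We have $|\tau_{k+1}\circ y_k-\theta_k|\le Ch\Lambda\theta_k$, and*

$$\int E(\rho_{k+1},b_{k+1},\tau_{k+1})=\big(1+O(h^2\Lambda^2)\big)\int E_k-h\int P_k\operatorname{div}u_k .$$

*Proof.* Fix positive numbers $\rho,b,\theta$. For $J\in[\frac12,\frac32]$ define $\Theta(J)$ by $J\Sigma(\rho/J,\Theta)=\Sigma(\rho,\theta)$, and let $W(J)=JE(\rho/J,b/J,\Theta)$. Differentiation gives

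$$\frac{J\Theta'}\Theta=-\frac{\rho+\frac{4a}3J\Theta^3}{c_V\rho+4aJ\Theta^3},\qquad W'(J)=-P(\rho/J,b/J,\Theta).$$

The first expression has modulus at most $\max(1/c_V,1/3)$. So $\Theta$, and each of the four terms of $W'$, equals $1+O(|J-1|)$ times its value at $J=1$. Since $P\le CE$, it follows that

$$W(J)=W(1)-(J-1)P(\rho,b,\theta)+O(|J-1|^2)\,W(1).$$

Apply this at each point with $J=J_k$, noting that $\tau_{k+1}\circ y_k=\Theta(J_k)$ and $|J_k-1|\le h\Lambda$. Then change variables. ∎

In particular $\tau_{k+1}$ is pinched. The new state has all the required properties, so the scheme runs for all $k\ge0$.

## 3. Uniform estimates

For a sequence $(f_k)$, let $f_h(t)=f_k$ on $[kh,(k+1)h)$. Fix $T$ and consider the indices with $kh\le T$. Since $T$ is arbitrary, shifting an index by one does no harm.

Step D transports the ratio $b_k/\rho_k$ and pushes forward $b_k^2/\rho_k$. So, with constants $0<c_1\le c_2$ given by the data,

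$$c_1\rho_k\le b_k\le c_2\rho_k,\qquad\int\rho_k=\int\rho_{\rm in},\qquad\int\frac{b_k^2}{\rho_k}=\int\frac{b_{\rm in}^2}{\rho_{\rm in}}.\tag{11}$$

**Energy.** Let $\mathcal E_k=\int(\frac12\rho_k|w_k|^2+E_k)$. Taking $\varphi=1$ in (7) gives $\mathcal E_0=\mathcal E_{\rm in}$. Since $\int\rho_{k+1}|w_{k+1}|^2=\int\rho_k|u_k|^2$, it also gives

$$\mathcal E_{k+1}=\int\tfrac12\rho_k|u_k|^2+\int E(\rho_{k+1},b_{k+1},\tau_{k+1})+h\int\mathbb S_k:\nabla u_k+hq_k .$$

Expanding (8), we find

$$hq_k=h^2+\int\tfrac12\rho_k(|w_k|^2-|u_k|^2)-h\int\mathbb S_k:\nabla u_k+h\int P_k\operatorname{div}u_k .$$

By Lemma 1, $|\mathcal E_{k+1}-\mathcal E_k|\le h^2+Ch^2\Lambda^2\mathcal E_k$. Hence

$$|\mathcal E_k-\mathcal E_{\rm in}|\le Ch\Lambda^2\to0.\tag{12}$$

By (11), (12) and Hölder's inequality, the following are bounded:

$$E_h,\ P_h,\ \rho_h|u_h|^2\ \text{ in }L^\infty L^1;\qquad\rho_h,\ b_h\ \text{ in }L^\infty L^2;\qquad\theta_h\ \text{ in }L^\infty L^4;\qquad\rho_hu_h\ \text{ in }L^\infty L^{4/3}.\tag{13}$$

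**Entropy.** We have $\partial_\theta E=\theta\,\partial_\theta\Sigma=c_V\rho+4a\theta^3$. Testing (7) with $\varphi/\theta_k$, where $\varphi\in C^1(\overline\Omega)$, therefore gives

$$\int\big(\Sigma_k-\Sigma(\rho_k,\tau_k)\big)\varphi=h\int\big(\sigma_k\varphi-\kappa(\theta_k)\nabla\log\theta_k\cdot\nabla\varphi\big),\tag{14}$$

where

$$\sigma_k=\frac{H_k}{\theta_k}+\kappa(\theta_k)|\nabla\log\theta_k|^2+\frac{r_k}h,\qquad r_k=\int_{\tau_k}^{\theta_k}(c_V\rho_k+4as^3)\Big(\frac1s-\frac1{\theta_k}\Big)ds.$$

The part of $r_k$ containing $c_V$ is nonnegative. Computing the other part gives

$$r_k\ge\frac a{3\theta_k}(\theta_k-\tau_k)^2(\theta_k^2+2\theta_k\tau_k+3\tau_k^2)\ge\frac a3|\theta_k-\tau_k|^3 .$$

Step D conserves total entropy, so $\int\Sigma_k=\int\Sigma_{\rm in}+h\sum_{j\le k}\int\sigma_j$. Also $\Sigma+c_V\rho|\log\theta|\le C(1+E)$. Hence

$$\iint\sigma_h+\sup_k\int\rho_k|\log\theta_k|\le C,\qquad h\sum_kq_k\le C.\tag{15}$$

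The second bound follows from the first, because $\sigma_{k+1}\ge q_k/(|\Omega|\theta_{k+1})$ and $\int\theta_{k+1}^{-1}\ge|\Omega|^2/\int\theta_{k+1}\ge1/C$.

**Gradients.** By (15), $\nabla\theta_h$ and $\nabla\log\theta_h$ are bounded in $L^2(Q)$. If $\bar z$ is the mean value of $z=\log\theta_k$, then

$$|\bar z|\int\rho_k\le\int\rho_k|z|+\|\rho_k\|_2\|z-\bar z\|_2\le C(1+\|\nabla z\|_2).$$

So $\theta_h$ and $\log\theta_h$ are bounded in $L^2H^1$.

For the velocity, put $\hat\theta_k=\theta_{k+1}\circ y_k$. The terms $H_{k+1}/\theta_{k+1}$ and $r_{k+1}/h$ in $\sigma_{k+1}$, together with Lemma 1, give

$$\iint\frac{\mu(\theta_h)}{\hat\theta_h}|\mathbb Du_h|^2\le C,\qquad\|\hat\theta_h-\theta_h\|_{L^3(Q)}\le Ch^{1/3}.\tag{16}$$

Now

$$1=\frac{\mu(\theta_h)+\mu_1(\hat\theta_h-\theta_h)}{\mu(\hat\theta_h)}\le\frac{\mu(\theta_h)}{\mu_1\hat\theta_h}+\frac{\mu_1}{\mu_0}|\hat\theta_h-\theta_h| .$$

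Multiply by $|\mathbb Du_h|^2$ and use (6), (16) and $\|\nabla u_k\|_3\le C\Lambda$. This gives $\iint|\nabla u_h|^2\le C+Ch^{1/3}\Lambda^2\le C$. In summary,

$$u_h,\ \theta_h,\ \log\theta_h\quad\text{are bounded in }L^2H^1\subset L^2L^8.\tag{17}$$

By (13), (15), (17) and Hölder's inequality, the following are also bounded:

$$\Sigma_h,\ \mathbb S_h,\ \mu(\theta_h)\operatorname{div}u_h\ \text{ in }L^2L^{4/3};\qquad\rho_h|u_h|^2,\ \Sigma_hu_h,\ \kappa(\theta_h)\nabla\log\theta_h\ \text{ in }L^2L^{8/7};\qquad\theta_h\ \text{ in }L^5(Q).\tag{18}$$

For $\Sigma_hu_h$, write its first term as $c_V(\rho_hu_h)\log\theta_h$. For the entropy flux, use that $\sqrt{\kappa(\theta_h)}$ is bounded in $L^\infty L^{8/3}$. For the last bound, use $\int\theta^5\le\|\theta\|_4^3\|\theta\|_8^2$.

## 4. Discrete equations and weak limits

### 4.1. The equations

Define the discrete material derivative

$$D_t\varphi_k=\frac{\varphi_{k+1}\circ y_k-\varphi_k}h .$$

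If $\varphi\in C^1_c(\mathbb R\times\mathbb R^2)$ and $\varphi_k=\varphi(kh,\cdot)$, then (10) gives

$$D_t\varphi_h=\partial_t\varphi+u_h\cdot\nabla\varphi+o(1)(1+|u_h|)\qquad\text{uniformly on }Q.\tag{19}$$

Given $(f_k)$ and an initial value $f_{\rm in}$, define the jumps $[f]_0=f_0-f_{\rm in}$ and $[f]_{k+1}=f_{k+1}-y_{k\#}f_k$. If $\varphi_k=0$ for $(k+1)h>T$, summation by parts gives

$$\iint f_hD_t\varphi_h+\int f_{\rm in}\varphi_0=-\sum_k\int[f]_k\,\varphi_k.\tag{20}$$

By Step D,

$$[\rho]_k=[b]_k=0,\qquad[\rho u]_k=\rho_k(u_k-w_k),\qquad[\Sigma]_k=\Sigma_k-\Sigma(\rho_k,\tau_k).$$

Thus (14) becomes

$$\iint\big(\Sigma_hD_t\varphi_h-\kappa(\theta_h)\nabla\log\theta_h\cdot\nabla\varphi_h+\sigma_h\varphi_h\big)+\int\Sigma_{\rm in}\varphi_0=0.\tag{21}$$

For the momentum, the definition of $R_k$, together with (9) and (15), gives

$$\iint\big(\rho_hu_h\cdot D_t\phi_h+P_h\operatorname{div}\phi_h-\mathbb S_h:\nabla\phi_h\big)+\int\rho_{\rm in}u_{\rm in}\cdot\phi_0=-h\sum_k\langle R_k,\phi_k\rangle=O(1/\Lambda).\tag{22}$$

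Since $R_k\in H^{-1}$, (22) holds whenever each $\phi_k$ is an $H^1$ limit of $C_c^\infty(\Omega)$ fields with $\|\cdot\|_*\le C$. We use two cases:

- $\phi_k$ has compact support in $\Omega$ and $\|\phi_k\|_*\le C$ (mollify);
- $\phi_k\in C^1(\overline\Omega)$ vanishes on $\partial\Omega$ and $|\nabla\phi_k|\le C$ (cut off near $\partial\Omega$, then mollify).

### 4.2. Products

Call a family $(f_h)$ *slow* if it is bounded in $L^2L^{4/3}$ and

$$\sum_k\Big|\int(f_{k+1}-f_k)\varphi\Big|\le C\|\varphi\|_{C^1}\qquad\text{for all }\varphi\in C_c^\infty(\Omega).$$

For an integer $M\ge1$, let $g(s)=\min(s/M,1)$ and $g_k=g(\rho_k)$. Then

$$g_{k+1}=y_{k\#}\tilde g_k,\qquad\text{where }\ \tilde g_k=\min(\rho_k/M,J_k)\ \text{ and }\ |\tilde g_k-g_k|\le h|\operatorname{div}u_k|.\tag{23}$$

**Lemma 2.** *The families $\rho_h$, $b_h$, $\rho_hu_h$, $\Sigma_h$, $\rho_h\log\rho_h$ and $g_h$ are slow.*

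*Proof.* They are bounded in $L^2L^{4/3}$ by Section 3. Write

$$\int(f_{k+1}-f_k)\varphi=\int[f]_{k+1}\varphi+\int f_k(\varphi\circ y_k-\varphi).$$

The last term is at most $h\|\nabla\varphi\|_\infty\int|f_k|(1+|u_k|)$, and its sum over $k$ is controlled by (17).

It remains to sum the jumps. Those of $\rho$ and $b$ vanish. Those of $\Sigma$ are controlled by (14), (15) and (18), and those of $g$ by (23). For the momentum, (9) gives

$$\Big|\int[\rho u]_k\varphi\Big|\le Ch\big(q_k+\|\mathbb S_k\|_1+\|P_k\|_1\big)\|\varphi\|_{C^1}.$$

Finally,

$$[\rho\log\rho]_{k+1}=-y_{k\#}(\rho_k\log J_k),\tag{24}$$

which has $L^1$ norm at most $2h\|\rho_k\|_2\|\operatorname{div}u_k\|_2$. Both bounds are summable by Section 3. ∎

**Lemma 3.** *Let $(f_h)$ be slow, and let $f_h\rightharpoonup f$ in $L^2L^{4/3}$.*

1. *For fixed $\delta$, $\omega_\delta*f_h\to\omega_\delta*f$ in $L^2\big((0,T)\times\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>\delta\}\big)$.*
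2. *If $z_h\rightharpoonup z$ in $L^2H^1$, then $f_hz_h\to fz$ in $\mathcal D'(Q)$.*

*Proof.* For $x$ as in part 1, the functions $t\mapsto\omega_\delta*f_h(t,x)$ are bounded in $BV(0,T)$, uniformly in $h$ and $x$. They converge weakly, and hence strongly in $L^2(0,T)$ by Helly's theorem. Dominated convergence in $x$ proves part 1.

For part 2, multiply $z_h$ by a test function, so that its support lies in a fixed compact subset of $Q$. By (5),

$$\iint f_hz_h=\iint(\omega_\delta*f_h)z_h+O(\delta^{1/2}),$$

and the same holds for $f$ and $z$. Let $h\to0$ using part 1, and then let $\delta\to0$. ∎

From now on $h\to0$ along a sequence, and we pass to subsequences freely. Let $\rho_h\rightharpoonup\rho$ and $b_h\rightharpoonup b$ weakly-$*$ in $L^\infty L^2$, and let $u_h\rightharpoonup u$ in $L^2H^1_0$. Then $\rho\in L^\infty L^\gamma$ and $0\le c_1\rho\le b\le c_2\rho$. Lemmas 2 and 3, with the bounds of Section 3, give

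$$\rho_hu_h\rightharpoonup\rho u,\qquad b_hu_h\rightharpoonup bu,\qquad\rho_hu_h\otimes u_h\rightharpoonup\rho u\otimes u\qquad\text{in }L^{8/7}(Q).\tag{25}$$

By (19) and (20), **equations (1) hold**.

## 5. Convergence of the temperature

Let $z_h=\log\theta_h\rightharpoonup z$ in $L^2H^1$, and *define* $\theta=e^z>0$. The set of all $z\in L^2(Q)$ with $\|e^z\|_{L^\infty L^4}\le C$ is convex and closed, so $\theta\in L^\infty L^4$.

Let $0\le\psi\in C_c^\infty(Q)$. The family $\Sigma_h+\rho_h\log\rho_h=c_V\rho_hz_h+\frac{4a}3e^{3z_h}$ is slow. By Lemma 3,

$$\iint\psi\big(c_V\rho_hz_h+\tfrac{4a}3e^{3z_h}\big)(z_h-z)\to0.$$

Lemma 3 also shows that $\rho_h(z_h-z)$ tends to zero in distributions, and hence weakly in $L^2L^{4/3}$, where it is bounded. Since $z\in L^2L^4$ and $e^{3z}\in L^2L^{4/3}$, we get

$$\iint\psi\big(c_V\rho_hz+\tfrac{4a}3e^{3z}\big)(z_h-z)\to0.$$

Subtracting gives

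$$\iint\psi\Big(c_V\rho_h(z_h-z)^2+\tfrac{4a}3(e^{3z_h}-e^{3z})(z_h-z)\Big)\to0.$$

Both terms are nonnegative, so $z_h\to z$ a.e. along a subsequence. By (17) and (18),

$$\theta_h\to\theta\quad\text{a.e., strongly in }L^4(Q),\text{ and weakly in }L^2H^1.\tag{26}$$

Passing to the limit in $\nabla\theta_h=\theta_h\nabla z_h$ gives $\nabla z=\nabla\theta/\theta$.

## 6. The flux estimate

Let $F_h=P_h-\mu(\theta_h)\operatorname{div}u_h$ be the effective viscous flux. It is bounded in $L^1(Q)$. Recall that $g_h=\min(\rho_h/M,1)$.

**Proposition 4.** *For $\psi\in C_c^\infty(Q)$, $0<\delta<1$ and $M\ge1$,*

$$\limsup_{h\to0}\Big|\iint\psi F_h\,(g_h-\omega_\delta*g_h)\Big|\le C\delta^{1/2},$$

*where $C$ is independent of $\delta$ and $M$.*

*Proof.* **The test function.** Let $\Gamma=\frac1{2\pi}\log|\cdot|$ and $N=\Gamma-\omega_\delta*\Gamma$. By the mean value property, $N$ vanishes outside $B_\delta$. Its gradient is

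$$K(\xi)=\frac{\xi}{2\pi|\xi|^2}\int_{|\xi'|>|\xi|}\omega_\delta(\xi')\,d\xi',\qquad\text{so}\qquad|K(\xi)|\le\frac C{|\xi|},\quad|\nabla K(\xi)|\le\frac C{|\xi|^2}.$$

Put $\Phi_k=K*g_k=\nabla(N*g_k)$. Then $\nabla\Phi_k$ is symmetric, and

$$\operatorname{div}\Phi_k=g_k-\omega_\delta*g_k,\qquad|\Phi_k|\le C\delta,\qquad\|\nabla\Phi_k\|_4\le C,$$

where the last bound is (T2). So we may use $\phi_k=\psi_k\Phi_k$ in (22), with $\psi_k=\psi(kh,\cdot)$. We estimate the three terms in turn.

**Pressure.** By (13),

$$\iint P_h\operatorname{div}\phi_h=\iint\psi_hP_h\operatorname{div}\Phi_h+O(\delta).$$

**Viscosity.** For smooth $u$ and symmetric $\nabla\Phi$,

$$\mathbb Du:\nabla\Phi=\operatorname{div}u\,\operatorname{div}\Phi+2\operatorname{div}\big((\Phi\cdot\nabla)u-\Phi\operatorname{div}u\big).$$

Apply this to $u_k$ and $\Phi_k$, multiply by $\psi_k\mu(\theta_k)$, and integrate the last term by parts. Since $\psi_h\mu(\theta_h)$ and $u_h$ are bounded in $L^2H^1$ and $|\Phi_h|\le C\delta$,

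$$\iint\mathbb S_h:\nabla\phi_h=\iint\psi_h\mu(\theta_h)\operatorname{div}u_h\operatorname{div}\Phi_h+O(\delta).$$

**Inertia.** We claim that

$$\|D_t\Phi_k\|_{L^4(\Omega)}\le C\delta^{1/2}\|\nabla u_k\|_2+Ch^{1/4}\Lambda.\tag{27}$$

By (23), for $x\in\Omega$,

$$hD_t\Phi_k(x)=\int_\Omega\big[K(y_k(x)-y_k(x'))-K(x-x')\big]\tilde g_k(x')\,dx'+K*(\tilde g_k-g_k)(x),$$

and $0\le\tilde g_k\le2$. Write $\xi=x-x'$ and $y_k(x)-y_k(x')=\xi+\eta$. For small $h$ we have $Ch\Lambda\le\frac14\ell^{1/2}$. So (10) and Morrey's inequality give

$$|\eta|\le h|u_k(x)-u_k(x')|+\tfrac14\ell\le\tfrac14(\ell|\xi|)^{1/2}+\tfrac14\ell\le\tfrac12\max(|\xi|,\ell).$$

We split the integral at $|\xi|=\ell$.

- If $|\xi|<\ell$, both arguments of $K$ lie in $B_{2\ell}$. Changing variables in the first term and using $J_k\ge\frac12$, this region contributes at most $C\int_{B_{2\ell}}|K|\le C\ell$.
- If $|\xi|\ge\ell$, the segment from $\xi$ to $\xi+\eta$ stays at distance at least $|\xi|/2$ from the origin. So the bracket is bounded by $C|\eta||\xi|^{-2}$, and it vanishes for $|\xi|\ge2\delta$.

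Using the first bound on $|\eta|$, we obtain

$$|D_t\Phi_k(x)|\le C\int_{|\xi|<2\delta}\frac{|u_k(x)-u_k(x-\xi)|}{|\xi|^2}\,d\xi+\big(|K|*|\operatorname{div}u_k|\big)(x)+C\,\frac\ell h\log\frac2\ell .$$

By (5) and Minkowski's inequality, the first term has $L^4$ norm at most $C\|\nabla u_k\|_2\int_{|\xi|<2\delta}|\xi|^{-3/2}d\xi\le C\delta^{1/2}\|\nabla u_k\|_2$. The second term obeys the same bound by Young's inequality, since $\|K\|_{4/3}\le C\delta^{1/2}$. This proves (27).

Now $D_t\phi_k=(\psi_{k+1}\circ y_k)D_t\Phi_k+\Phi_kD_t\psi_k$, and $|D_t\psi_k|\le C(1+|u_k|)$. By (13), (17) and (27),

$$\Big|\iint\rho_hu_h\cdot D_t\phi_h\Big|\le C\delta^{1/2}+Ch^{1/4}\Lambda.$$

Insert the three estimates into (22). Since $\phi_0=0$ and $\psi_h\to\psi$ uniformly, the proposition follows. ∎

**Corollary 5.** *The sequences $P_h$, $E_h$ and $\rho_h^2$ are equi-integrable on $Q$.*

*Proof.* Since $E_h+\rho_h^2\le CP_h$, it suffices to treat $P_h$. On $\{\rho_h\le M\}$ we have $P_h\le C_M(1+\theta_h^4)$, which is equi-integrable by (18). So it suffices to prove

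$$\lim_{M\to\infty}\limsup_{h\to0}\iint P_h\mathbf 1_{\{\rho_h>M\}}=0.\tag{28}$$

*Interior.* We have $\|g_k\|_4^4\le\|g_k\|_1\le C/M$, and so $|\omega_\delta*g_k|\le C\delta^{-2}M^{-1}$. Write

$$P_hg_h=F_h(g_h-\omega_\delta*g_h)+F_h\,(\omega_\delta*g_h)+\mu(\theta_h)(\operatorname{div}u_h)\,g_h .$$

For $0\le\psi\in C_c^\infty(Q)$, Proposition 4 and (18) give

$$\limsup_{h\to0}\iint\psi P_h\mathbf 1_{\{\rho_h>M\}}\le C\big(\delta^{1/2}+\delta^{-2}M^{-1}+M^{-1/4}\big).$$

Letting $M\to\infty$ and then $\delta\to0$ proves (28) on every compact subset of $Q$.

*Boundary.* Let $d$ be the signed distance to $\partial\Omega$, positive inside. It is $C^2$ in a neighbourhood of $\partial\Omega$. Let $n$ be a $C^1$ field supported in that neighbourhood and equal to $\nabla d$ near $\partial\Omega$. Let $\chi$ be smooth and nondecreasing, with $\chi(s)=s$ for $s\le1$ and $\chi$ constant for $s\ge2$. For $0\le\alpha\in C_c^\infty(0,T)$ and small $\varepsilon$, put

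$$\phi=\alpha(t)\,\varepsilon\chi(d/\varepsilon)\,n .$$

This field is $C^1$ and vanishes on $\partial\Omega$. In $\Omega$ it satisfies

$$\operatorname{div}\phi\ge\alpha\mathbf 1_{\{d<\varepsilon\}}-C\varepsilon,\qquad|\partial_t\phi|\le C\varepsilon,\qquad|\nabla\phi|\le C\big(\mathbf 1_{\{d<2\varepsilon\}}+\varepsilon\big).$$

In particular $\|\nabla\phi\|_{L^\infty L^8}\le C\varepsilon^{1/8}$. By (22), (19) and (18),

$$\limsup_{h\to0}\iint\alpha P_h\mathbf 1_{\{d<\varepsilon\}}\le C\varepsilon^{1/8}.$$

Short time intervals near $0$ and $T$ also contribute little, because $P_h$ is bounded in $L^\infty L^1$. So the contribution to (28) from outside a suitable compact subset of $Q$ is arbitrarily small. ∎

## 7. Convergence of the density and the magnetic field

Write $b=\zeta\rho$ with $c_1\le\zeta\le c_2$, taking $\zeta=c_1$ where $\rho=0$. We need two standard consequences of (1), due to DiPerna and Lions [6].

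**Lemma 6.** *For a.e. $t$,*

$$\int\zeta^2\rho\,(t)=\int\frac{b_{\rm in}^2}{\rho_{\rm in}},\qquad\int\rho\log\rho\,(t)=\int\rho_{\rm in}\log\rho_{\rm in}-\int_0^t\!\!\int\rho\operatorname{div}u .$$

*Proof.* Extend $U=(\rho,b)$ and $u$ by zero. The test functions in (1) need not vanish on $\partial\Omega$, so (1) holds on $[0,T)\times\mathbb R^2$. By (T3), $U_\delta=\omega_\delta*U$ satisfies $\partial_tU_\delta+\operatorname{div}(U_\delta u)\to0$ in $L^1$, componentwise, and $U_\delta(0)=\omega_\delta*U_{\rm in}$. Also, $U_\delta$ takes values in the cone $0\le b\le c_2\rho$.

Let $B$ be $C^1$ with bounded gradient on this cone, with $B(0)=0$. Multiply by $\nabla B(U_\delta)$, integrate, and let $\delta\to0$. This gives

$$\int B(U(t))=\int B(U_{\rm in})-\int_0^t\!\!\int\big(U\cdot\nabla B(U)-B(U)\big)\operatorname{div}u .$$

Let $0<\lambda<1$. We use two choices of $B$.

- For $B=b^2/(\rho+\lambda)$, we have $U\cdot\nabla B-B=\lambda b^2/(\rho+\lambda)^2=O(\lambda)$.
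- For $B=\rho\log\frac{\rho+\lambda}{1+\lambda\rho}$, we have $|B|\le\rho|\log\rho|$. Moreover $\rho B'-B=\rho^2\big(\frac1{\rho+\lambda}-\frac\lambda{1+\lambda\rho}\big)$ lies in $[0,\rho]$ and tends to $\rho$ as $\lambda\to0$.

In both cases let $\lambda\to0$ and use dominated convergence. ∎

**Reduction to one variable.** By (11) and Lemma 6,

$$\iint\frac{(b_h-\zeta\rho_h)^2}{\rho_h}=T\int\frac{b_{\rm in}^2}{\rho_{\rm in}}-\iint(2\zeta b_h-\zeta^2\rho_h)\ \longrightarrow\ T\int\frac{b_{\rm in}^2}{\rho_{\rm in}}-\iint\zeta^2\rho=0 .$$

By Cauchy–Schwarz, $b_h-\zeta\rho_h\to0$ in $L^1(Q)$. By Corollary 5 the convergence also holds in $L^2(Q)$. Put $\Pi(s)=P(s,\zeta s,\theta)$, which is increasing in $s\ge0$ for each $(t,x)$. Together with (26), we obtain

$$b_h-\zeta\rho_h\to0\ \text{ in }L^2(Q),\qquad P_h-\Pi(\rho_h)\to0\ \text{ in }L^1(Q).\tag{29}$$

**The flux identity.** A bar will denote a weak limit in $L^1(Q)$. By Corollary 5 and a diagonal argument, all the limits below exist for every integer $M$.

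By (26) and (T4),

$$\overline F=\overline P-\mu(\theta)\operatorname{div}u,\qquad\overline{Fg}=\overline{Pg}-\mu(\theta)\,\overline{g\operatorname{div}u}.$$

For $\psi\in C_c^\infty(Q)$ and small $\delta$, part 1 of Lemma 3 and (T4) give $\iint\psi F_h(\omega_\delta*g_h)\to\iint\psi\overline F(\omega_\delta*\overline g)$. Letting $\delta\to0$ in Proposition 4 therefore yields $\overline{Fg}=\overline F\,\overline g$. That is,

$$\mu(\theta)\big(\overline{g\operatorname{div}u}-\overline g\operatorname{div}u\big)=\overline{Pg}-\overline P\,\overline g .$$

Let $s=M\overline g\in[0,M]$, so that $g(s)=\overline g$. By (29), the right-hand side is the weak limit of

$$\big(\Pi(\rho_h)-\Pi(s)\big)\big(g(\rho_h)-g(s)\big)\ge0 .$$

Hence $\overline{g\operatorname{div}u}\ge\overline g\operatorname{div}u$.

Multiply this inequality by $M$ and let $M\to\infty$. By Corollary 5, $Mg_h=\min(\rho_h,M)$ tends to $\rho_h$ in $L^2(Q)$, uniformly in $h$. Therefore

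$$\overline{\rho\operatorname{div}u}\ge\rho\operatorname{div}u.\tag{30}$$

**Strong convergence.** Sum (24) over $k$, using $\log J_k=h\operatorname{div}u_k+O(h^2\Lambda^2)$. For $t\le T$ this gives

$$\int\rho_h\log\rho_h\,(t)=\int\rho_{\rm in}\log\rho_{\rm in}-\int_0^t\!\!\int\rho_h\operatorname{div}u_h+O(h\Lambda^2).$$

Put $L(s)=s\log s$. Integrate in $t$ and compare with Lemma 6. By (30), $\limsup\iint L(\rho_h)\le\iint L(\rho)$. Since $L''(s)=1/s$,

$$\iint\frac{(\rho_h-\rho)^2}{4(\rho_h+\rho)}\le\iint\Big(L(\rho_h)+L(\rho)-2L\Big(\frac{\rho_h+\rho}2\Big)\Big).$$

The convex functional $\iint L$ is weakly lower semicontinuous, so the right-hand side has $\limsup\le0$. By Cauchy–Schwarz, $\rho_h\to\rho$ in $L^1(Q)$. By (29), $b_h\to b$ in $L^1(Q)$. We may assume that both converge a.e.

## 8. End of the proof

The regularity statements and (1) were proved in Sections 4 and 5. We now know that $(\rho_h,b_h,\theta_h)\to(\rho,b,\theta)$ a.e. By Corollary 5, (18) and Vitali's theorem,

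$$P_h\to P(\rho,b,\theta),\qquad E_h\to E(\rho,b,\theta),\qquad\Sigma_h\to\Sigma(\rho,\theta)\qquad\text{in }L^1(Q).$$

By (18) and (T4),

$$\mathbb S_h\rightharpoonup\mu(\theta)\mathbb Du,\qquad\Sigma_hu_h\rightharpoonup\Sigma u,\qquad\kappa(\theta_h)\nabla\log\theta_h\rightharpoonup\frac{\kappa(\theta)\nabla\theta}\theta\qquad\text{in }L^1(Q).$$

**Momentum.** These limits, with (19), (22) and (25), give (2).

**Energy.** For $h\le t\le T$, (12) reads

$$\int\tfrac12\rho_h|u_h|^2(t-h)+\int E_h(t)=\mathcal E_{\rm in}+O(h\Lambda^2).$$

Multiply by a function in $C_c(0,T)$, integrate in $t$, and use (25). This gives the equality (4).

**Entropy.** Let $\varphi\ge0$. Drop from $\sigma_k$ the nonnegative terms containing $q_{k-1}$ and $r_k$, and change variables in the viscous term. This gives

$$\iint\sigma_h\varphi_h\ge\iint\Big(\frac{\mu(\theta_h)}{2\hat\theta_h}|\mathbb Du_h|^2\,\hat\varphi_h+\kappa(\theta_h)|\nabla\log\theta_h|^2\varphi_h\Big),\qquad\hat\varphi_k=\varphi_{k+1}\circ y_k .$$

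Both $\varphi_h$ and $\hat\varphi_h$ tend to $\varphi$ uniformly. By (15) and (16), the sequences

$$\big(\mu(\theta_h)/\hat\theta_h\big)^{1/2}\,\mathbb Du_h\qquad\text{and}\qquad\kappa(\theta_h)^{1/2}\,\nabla\log\theta_h$$

are bounded in $L^2(Q)$. By (16), (26) and (T4), their weak limits are $(\mu(\theta)/\theta)^{1/2}\mathbb Du$ and $\kappa(\theta)^{1/2}\nabla\theta/\theta$. Weak lower semicontinuity and (6) give

$$\liminf_{h\to0}\iint\sigma_h\varphi_h\ge\iint\Big[\frac{\mathbb S:\nabla u}\theta+\frac{\kappa(\theta)|\nabla\theta|^2}{\theta^2}\Big]\varphi .$$

Passing to the limit in (21) yields (3).

The scheme does not depend on $T$. A diagonal subsequence over $T=1,2,\dots$ therefore gives one solution on $(0,\infty)\times\Omega$. The theorem is proved. ∎

**Remark (vacuum and unbounded data).** The proof also covers the more general data mentioned in a remark of [16], provided the total mass is positive. Suppose that $\rho_{\rm in}\ge0$, $\theta_{\rm in}>0$ and $b_{\rm in}=\zeta_{\rm in}\rho_{\rm in}$ with $c_1\le\zeta_{\rm in}\le c_2$. Suppose also that $\rho_{\rm in}|u_{\rm in}|^2$, $E_{\rm in}$ and $\Sigma_{\rm in}$ are integrable.

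Start the scheme with $\rho_0$ and $\tau_0$ equal to $\rho_{\rm in}$ and $\theta_{\rm in}$ truncated to $[h,1/h]$. Take $b_0=\zeta_{\rm in}\rho_0$ and $w_0=(\rho_{\rm in}/\rho_0)^{1/2}u_{\rm in}$. Every initial quantity used above then converges in $L^1$, by dominated convergence. The uniform estimates depend on the data only through $c_1$, $c_2$, the mass, the energy and the entropy. So the argument is unchanged, apart from $o(1)$ errors in the initial terms.
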